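\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}
\def\D{\mathcal{D}}
\def\m{\mathfrak{m}}
\def\eps{\varepsilon}
\def\Pf{\operatorname{Pf}}
\def\sgn{\operatorname{sgn}}
\def\coker{\operatorname{coker}}

\begin{document}

\title[Smith normal forms for symmetric tilings]{Smith normal forms for symmetric\\ rhombus tilings of a hexagon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuperberg conjectured that the $q$-weighted Kasteleyn matrices of symmetry classes of plane partitions have Smith normal forms over $\Z[q,q^{-1}]$. We decide this conjecture for the vertically symmetric rhombus tilings of a hexagon with side lengths $n,m,n,n,m,n$, under both classical weights. If $m$ is even, the normal form exists, and its entries are explicit squarefree polynomials. If $m\geq3$ is odd, there is no normal form once $n\geq 7m+52$. For the companion ``impossible enumeration'' the two parities exchange their roles. We also compute the Kasteleyn cokernel over $\Z$ for all $m$ and~$n$.
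\end{abstract}

\maketitle

\section{Introduction}

Plane partitions in an $n\times n\times m$ box correspond to rhombus tilings of a hexagon with side lengths $n,m,n,n,m,n$. If the sides of length $m$ are vertical, then symmetric plane partitions correspond to tilings that are invariant under reflection in the vertical axis. These have two classical $q$-enumerations, which we distinguish by a parameter $\theta\in\{1,2\}$. The exponent of $q$ is the number of cubes if $\theta=2$, and the number of orbits of cubes if $\theta=1$. In both cases the generating function is
\begin{align}\label{eq:S}
S_m=\prod_{i=1}^n\frac{1-q^{m+2i-1}}{1-q^{2i-1}}
\prod_{1\leq i<j\leq n}\frac{1-q^{\theta(m+i+j-1)}}{1-q^{\theta(i+j-1)}},
\end{align}
by the work of Andrews~\cite{And}, Gordon~\cite{Gor2} and Macdonald~\cite{Mac} on conjectures of MacMahon and of Bender and Knuth.

The polynomial $S_m$ is the Pfaffian of a Kasteleyn matrix, constructed by Kuperberg~\cite[Section~3.2]{Kup} as follows. Take the dual graph of the left half of the hexagon, with suitable powers of $q$ as edge weights. Join the $m+n$ unit triangles along the axis to one \emph{polygamous} vertex, which may be matched to any number of neighbours congruent to $n$ modulo~$2$. Replace this vertex by a planar graph which realizes each permitted set of neighbours by exactly one ordinary matching. Finally, orient the edges so that each bounded face has an odd number of clockwise edges. We write $A_m$ for the resulting alternating matrix over
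$$R=\Z[q,q^{-1}].$$
If the polygamous vertex is given the opposite parity, we obtain a matrix $A'_m$. Its graph has no matchings, a situation that Kuperberg calls an \emph{impossible enumeration}.

Two matrices are \emph{stably equivalent} if they are related by invertible row and column operations and by adding or deleting identity blocks. For a matrix $B$, put
$$J(B)=\begin{pmatrix}0&B\\-B^t&0\end{pmatrix}.$$
For alternating matrices one uses the operations $A\mapsto PAP^t$ and the blocks $J(1)$ instead. The choices made in constructing $A_m$ and $A'_m$ do not affect their stable classes; see~\cite[Sections~3.2 and~4.1]{Kup}. A \emph{Smith normal form} is a stably equivalent diagonal matrix whose entries form a chain under divisibility. In the alternating case it is a direct sum of blocks $J(d)$ with the same property, and possibly a zero block.

Since $R$ is not a principal ideal domain, a matrix over $R$ need not have a Smith normal form. Kuperberg~\cite[Section~5]{Kup} conjectured in 2002 that the matrices behind the $q$-product formulas for plane partitions and their symmetry classes do have one, with products of cyclotomic polynomials as entries. He extended this to related impossible enumerations. The conjectures grew out of his question about the cokernel of the Kasteleyn matrix of a hexagon~\cite[Problem~5]{Pro}.

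The closest earlier work concerns matrices without symmetry or over other rings. Chen, Guo, Jin and Liu~\cite{CGJL} compared the integer normal forms of several Toeplitz matrices attached to the whole hexagon and computed some cases with a side of length at most~$2$. Stanley~\cite{Sta} treated specialized Jacobi--Trudi matrices over principal ideal domains. Miller and Stanton~\cite{MS} treated Hankel matrices whose orthogonal polynomials are defined over the ground ring, a hypothesis that fails for the Hankel matrices below. We know of no earlier result for the symmetric class beyond Kuperberg's experiments.

Let $\Phi_D$ be the $D$-th cyclotomic polynomial. For $G=\prod_D\Phi_D^{\mu_D}$, define
\begin{align*}
G^{(j)}=\prod_{D:\ \mu_D\geq j}\Phi_D\quad(j\geq1),\qquad
G^{(>j)}=\prod_{i>j}G^{(i)}\quad(j\geq0).
\end{align*}
Our main results are the following two theorems, which hold for both values of $\theta$.

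\begin{thm}\label{thm:yes}
Let $m$ and $n$ be positive integers.

\textit{(i)} If $m$ is even, then $A_m$ has the Smith normal form $\bigoplus_{j}J\big(S_m^{(j)}\big)$ over $R$.

\textit{(ii)} If $m$ is odd and $G=\gcd(S_{m-1},S_{m+1})$, then $A'_m$ has the Smith normal form $(0)\oplus\bigoplus_{j}J\big(G^{(j)}\big)$ over $R$.
\end{thm}

\begin{thm}\label{thm:no}
Let $m\geq2$ and $n\geq7m+52$. If $m$ is odd, then $A_m$ has no Smith normal form over $R$. If $m$ is even, then $A'_m$ has none.
\end{thm}

The matrix $A_1$ reduces to $J(S_1)$. Hence the conjecture holds for $A_m$, for every $n$, if and only if $m$ is even or $m=1$. The bound on $n$ is not sharp: for $\theta=1$ the $12\times12\times3$ box is already a counterexample. We do not classify the cases with $n<7m+52$, and we do not treat the classes with cyclic symmetry.

For odd $m$ we can still determine all ideals of minors.

\begin{thm}\label{thm:odd}
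Let $\theta=1$, $m=2k+1$ and $G=\gcd(S_{m-1},S_{m+1})$. Then $A_m$ is stably equivalent to $J(B)$, where $B$ is a square matrix of size $k+1$ whose determinant is $S_m$ up to a unit. For $1\leq j\leq k$, the minors of $B$ of size $k+1-j$ generate the ideal
\begin{align}\label{eq:ideal}
\Big(\,G^{(>j-1)},\ \ S_1\cdot(S_m/S_1)^{(>j)}\,\Big).
\end{align}
\end{thm}

Setting $q=1$, we obtain the Kasteleyn cokernel for every box, together with the normal form of all shifted Hankel matrices of Catalan numbers $C_r=\frac1{r+1}\binom{2r}r$.

\begin{cor}\label{cor:Z}
Let $\theta=1$.

\textit{(i)} At $q=1$ the cokernel of $A_m$ is $\Gamma\oplus\Gamma$, where
$$
\Gamma=\bigoplus_j\Z/S_m^{(j)}(1)\Z\quad\text{if $m$ is even},\qquad
\Gamma=\bigoplus_{j=1}^{k+1}\Z/(\delta_{j-1}/\delta_j)\Z\quad\text{if $m=2k+1$}.
$$
Here $\delta_0=S_m(1)$, $\delta_{k+1}=1$, and for $1\leq j\leq k$ the integer $\delta_j$ is the greatest common divisor of the values at $q=1$ of the two generators in~\eqref{eq:ideal}.

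\textit{(ii)} The cokernel of $(C_{n+1+i+j})_{0\leq i,j<k}$ is $\bigoplus_j\Z/(S_{2k+1}/S_1)^{(j)}(1)\Z$.
\end{cor}

For example, if $m=n=4$ and $\theta=1$, then $S_4=\Phi_7\Phi_8^2\Phi_9^2\Phi_{10}\Phi_{11}$. There are $2772$ symmetric tilings, and $\Gamma=\Z/462\Z\oplus\Z/6\Z$.

Our starting point is the approach of Kasraoui and Krattenthaler~\cite{KK} to centered symmetric tilings. They encode tilings as paths with free ends, form Stembridge's Pfaffian~\cite{Ste} with a phantom vertex when parity requires one, and identify its factors by exhibiting kernel vectors at its zeros. This last step is the exhaustion of factors of~\cite[Section~2.4]{Kra}. Kuperberg~\cite[Section~2.2]{Kup} observed that, over a polynomial ring over a field, it computes a Smith normal form. To make it work over $R$, we construct kernel vectors at roots of unity that stay independent modulo every prime and that can be glued across roots of different orders. The phantom vertex turns out to be the cause of the failure in Theorem~\ref{thm:no}.

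In Section~2 we reduce $A_m$ and $A'_m$ to Stembridge's matrices and then to Hankel matrices. Theorem~\ref{thm:yes} is proved in Section~3, and Theorems~\ref{thm:no} and~\ref{thm:odd} in Section~4. Two algebraic lemmas used in Section~3 are proved in Section~5. Corollary~\ref{cor:Z} is derived in Section~6.

\section{Symmetric tilings, nonintersecting lattice paths and Hankel matrices}

We shall use the following standard facts.
\begin{enumerate}
\item[(F1)] For a matrix with $b$ rows, the ideal generated by the minors of size $b-j$ depends only on $j$ and on the cokernel. If a Smith normal form exists, all these ideals are principal.
\item[(F2)] Injective matrices with isomorphic cokernels are stably equivalent. Indeed, let $\pi,\pi'$ be the two surjections onto the cokernel. Then $(\pi,0)$, $(\pi,\pi')$ and $(0,\pi')$ differ by automorphisms of their common domain, and one compares bases of the kernels.
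\item[(F3)] Finitely generated projective $R$-modules are free~\cite{Swa}. By splitting off hyperbolic planes, it follows that an invertible alternating matrix over $R$ is congruent to a sum of blocks $J(1)$.
\item[(F4)] A maximal ideal $\m$ of $R$ has a finite residue field. If this field has characteristic $p$ and $q$ has order $D_0$ in it, then $\Phi_D\in\m$ exactly for $D=D_0p^i$, $i\geq0$. Thus distinct $\Phi_D$ and $\Phi_{D'}$ generate the unit ideal unless $D/D'$ or $D'/D$ is a prime power.
\end{enumerate}

\subsection{Kasteleyn matrices and nonintersecting lattice paths}
In a tiling of the half hexagon, the rhombi with two vertical sides form $m$ nonintersecting paths. Each starts on the left side and reaches the axis after $n$ steps. Give an up-step in the $i$-th strip from the axis the weight
$$x_i=q^{\theta(i-1)+1},$$
and give all other rhombi the weight $1$. This produces the weights in~\eqref{eq:S}. Put $e(z)=\prod_{i=1}^n(1+x_iz)=\sum_re_rz^r$, so that $e(1)=S_1$. Stembridge's matrix is
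$$Q_m=\Big(\sum_{s,t}\sgn(t-s)\,e_{s-i}\,e_{t-j}\Big)_{1\leq i,j\leq m}.$$
For $i<j$, its $(i,j)$-entry is the generating function for pairs of nonintersecting paths from the $i$-th and $j$-th starting points~\cite{Ste}. Let $\widehat Q_m$ be the alternating matrix of size $m+1$ obtained by bordering $Q_m$ with the entries $e(1)$ in positions $(i,m+1)$.

\begin{lem}\label{lem:KS}
Up to sign, $A_m$ for even $m$ and $A'_m$ for odd $m$ are stably equivalent to $Q_m$. Likewise, $A_m$ for odd $m$ and $A'_m$ for even $m$ are stably equivalent to $\widehat Q_m$.
\end{lem}

\begin{proof}
In the first two cases the polygamous vertex has the parity of $m+n$. In the other two we also give it this parity, and compensate by attaching to it a pendant vertex $b_{m+1}$ in the outer face. This is the phantom vertex; a pivot on its edge leads back to a graph of the kind described in the introduction.

Let $b_1,\dots,b_m$ be the triangles along the left side. All the $b_i$ lie on the outer face, in cyclic order. If we delete some of them, the matchings of the remaining graph correspond to families of paths starting at the remaining triangles $b_i$. In particular, deleting all the $b_i$ leaves exactly one matching. The corresponding principal submatrix $K_0$ is therefore invertible, and by (F3) our matrix is stably equivalent to the Schur complement of $K_0$. For $i<j$, its $(i,j)$-entry is $\Pf K_{ij}/\Pf K_0$, where $K_{ij}$ is obtained by restoring $b_i$ and $b_j$.

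It remains to find the signs of the terms of $\Pf K_{ij}$. We argue as one does for boundary monomers~\cite{GJL}. Add an edge $b_ib_j$ in the outer face, enclosing $b_{i+1},\dots,b_{j-1}$, and orient it so that the new bounded face obeys Kasteleyn's rule. Let $p_i$ count the edges on the boundary walk from $b_1$ to $b_i$ that point along the walk. Then the new edge contributes to the Schur complement with sign $\pm(-1)^{p_i+p_j}$, where $\pm$ is independent of $i$ and $j$.

By Kasteleyn's rule, the terms of two matchings that differ on one cycle have relative sign $(-1)^r$, where $r$ is the number of vertices of the full graph inside the cycle. Here $r$ is even if the cycle avoids the new edge, and $r\equiv j-i-1\pmod 2$ otherwise. Hence all terms of $\Pf K_{ij}/\Pf K_0$ have the sign $\mp(-1)^{p_i+i}(-1)^{p_j+j}$. Changing the signs of rows and columns gives the lemma.
\end{proof}

\subsection{Stembridge's matrices and Hankel matrices}
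Let $\eps\in\{\frac12,1\}$, let $L=\eps+\Z$, and let $L_+$ be the set of positive points of $L$. For $l\in L$, define $P_l\in\Z[u]$ by
$$P_l(x+x^{-1})=\frac{x^l-x^{-l}}{x^\eps-x^{-\eps}}.$$
Then $P_{-l}=-P_l$ and
\begin{align}\label{eq:rec}
uP_l=P_{l+1}+P_{l-1}.
\end{align}
For $l\in L_+$ the polynomial $P_l$ is monic of degree $l-\eps$, so these polynomials form a basis of $R[u]$. Let $\Lambda_\eps(p)$ be the coefficient of $P_\eps=1$ in $p$. By~\eqref{eq:rec}, multiplication by $u$ has a symmetric matrix in this basis. Hence $\Lambda_\eps(pP_l)$ is the coefficient of $P_l$ in $p$. Define
$$
F=\prod_{i=1}^n(u-x_i-x_i^{-1}),\qquad
H^\eps(b,k)=\big(\Lambda_\eps(Fu^{i+j})\big)_{0\leq i<b,\ 0\leq j<k}.
$$

The next lemma is a version over $\Z$ of Gordon's reduction of a skew Toeplitz Pfaffian to a determinant~\cite{Gor1}.

\begin{lem}\label{lem:QH}
\textit{(i)} The matrix $Q_m$ is congruent over $R$ to $J\big(H^{1/2}(\lceil m/2\rceil,\lfloor m/2\rfloor)\big)$.

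\textit{(ii)} The matrix $\widehat Q_{2k+1}$ is congruent over $R$ to $J(B)$, where
$$B=\begin{pmatrix}*&S_1\\H^1(k,k)&0\end{pmatrix}$$
and the first $k$ columns of $B$ arise from $H^{1/2}(k+1,k)$ by invertible row operations.
\end{lem}

\begin{proof}
Define a linear functional on $R[z,z^{-1}]$ by $\varphi(z^r)=\sgn r$. Then $Q_m$ is the Gram matrix of the form
$$\omega(f,g)=\varphi\big(e(z)e(z^{-1})f(z^{-1})g(z)\big)$$
on any $m$ consecutive powers of $z$. Put $u=-z-z^{-1}$. Then $e(z)e(z^{-1})$ is a unit times $F(u)$, and $\varphi$ vanishes on $R[u]$. Since $P_{j+1/2}=\sum_{r=-j}^j(-z)^r$, we have $\varphi(zP_{j+1/2})=\delta_{j0}$. Therefore $\varphi(zp)=\Lambda_{1/2}(p)$ for $p\in R[u]$.

The first $m$ terms of the sequence $1,\ z-1,\ u,\ (z-1)u,\ u^2,\dots$ form a basis of the span of $m$ consecutive powers of $z$. Both $R[u]$ and $(z-1)R[u]$ are isotropic, and $\omega(u^i,(z-1)u^j)$ is a fixed unit times $\Lambda_{1/2}(Fu^{i+j})$. This proves (i).

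In $\widehat Q_{2k+1}$, the phantom basis vector pairs with $f$ to $S_1f(1)$. It may therefore be added to the second isotropic subspace. In the first subspace we use the basis consisting of $1$ and the $(u+2)u^i$, $0\leq i<k$. All of these but $1$ vanish at $z=1$. Multiplying the basis polynomial of degree $j$ for $\eps=1$ by $u+2$ gives $P_{j+1/2}+P_{j+3/2}$. Hence $\Lambda_{1/2}((u+2)p)=\Lambda_1(p)$, and (ii) follows.
\end{proof}

\subsection{Hankel matrices and product formulas}
Let $V=R[u]/(F)$, a free module of rank~$n$. For an $n$-subset $Z$ of $L_+$, let $\chi_Z$ be the determinant of the elements $P_l$, $l\in Z$, of $V$. It equals $1$ for the set $Z_*$ of the first $n$ points.

We compute $\chi_Z$ by evaluating at the roots of $F$. The quotient $(x_i^l-x_i^{-l})/(q^l-q^{-l})$ is a monic polynomial of degree $i-1$ in $\xi_l=q^{\theta l}+q^{-\theta l}$. By Vandermonde's formula,
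\begin{align}\label{eq:vdm}
\chi_Z=\text{const}\cdot\prod_{l\in Z}(q^l-q^{-l})\prod_{\substack{l,l'\in Z\\ l<l'}}(\xi_{l'}-\xi_l),
\end{align}
where the constant does not depend on $Z$. Up to a unit of $R$, we thus have
\begin{align}\label{eq:W}
\chi_Z=\frac{W(Z)}{W(Z_*)},\qquad
W(Z)=\prod_{l\in Z}(1-q^{2l})\prod_{\substack{l,l'\in Z\\ l<l'}}(1-q^{\theta(l'-l)})(1-q^{\theta(l'+l)}).
\end{align}

\begin{lem}\label{lem:minors}
\textit{(i)} Let $k\leq b\leq k+n$ and $Y=\{\eps+b,\dots,\eps+k+n-1\}$. Then the cokernel of $H^\eps(b,k)$ is $V/\langle P_l:l\in Y\rangle$, and its ideal of maximal minors is generated by the $\chi_Z$ with $Z\supseteq Y$. If $b\geq k+n$, the ideal of maximal minors is $R$.

\textit{(ii)} For $r\leq k\leq b$, the minors of size $r$ of $H^\eps(b,k)$ generate the same ideal as the maximal minors of $H^\eps(b+k-r,r)$.
\end{lem}

Part (ii) is known for arbitrary Hankel matrices~\cite{GP}; see also~\cite[Lemma~2.6]{CGJL}. We include a proof.

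\begin{proof}
(i) After row operations, $H^\eps(b,k)$ sends a polynomial $p$ of degree less than $k$ to the first $b$ coordinates of $Fp$ in the basis $(P_l)$. Since $F$ is monic, this map is split injective if $b\geq k+n$, and otherwise it has the stated cokernel. By (F1), we may then replace it by the matrix with columns $P_l$, $l\in Y$. In the basis $(P_l)_{l\in Z_*}$ of $V$, each nonzero maximal minor of that matrix is some $\pm\chi_Z$ with $Z\supseteq Y$. The reverse inclusion of ideals follows by Laplace expansion.

(ii) Write $a_\rho=\det(u_i^{\rho_j})_{1\leq i,j\leq r}$. The minor with row exponents $\rho$ and column exponents $\rho'$ is
$$\frac1{r!}\,\Lambda_\eps^{\otimes r}\Big(a_\rho\,a_{\rho'}\prod_{i=1}^rF(u_i)\Big).$$
This is a fixed linear functional applied to the product of the Schur polynomials belonging to $\rho$ and $\rho'$. As $\rho$ varies, its Schur polynomials span over $\Z$ the polynomials of degree at most $b-r$ in the elementary symmetric functions of $u_1,\dots,u_r$. For $\rho'$ the bound is $k-r$. The products therefore span the polynomials of degree at most $b+k-2r$, a space which depends on $b$ and $k$ only through $b+k$.
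\end{proof}

\section{Proof of Theorem~\ref{thm:yes}}

Throughout this section we assume that $(\eps,\theta)\neq(1,2)$. We prove the following statement.

\begin{thm}\label{thm:H}
Let $k\geq0$ and $h\in\{0,1\}$, and let $G=\prod_D\Phi_D^{\mu_D}$ be the greatest common divisor of the maximal minors of $H^\eps(k+h,k)$. Then this matrix is stably equivalent to the diagonal matrix with entries $G^{(1)},G^{(2)},\dots$ and $h$ additional zero rows.
\end{thm}

Let $Y=\{\eps+k+h,\dots,\eps+k+n-1\}$, a set of $n-h$ points, and consider the evaluation map
$$T:V^*\to R^Y,\qquad g\mapsto(g(P_l))_{l\in Y}.$$
By Lemma~\ref{lem:minors}(i) and (F2), its transpose is stably equivalent to $H^\eps(k+h,k)$. For $\mu\geq1$, put
$$\Psi_\mu=G^{(\mu)}/G^{(\mu+1)}=\prod_{D:\ \mu_D=\mu}\Phi_D.$$

In Section~\ref{sec:cost} we describe the multiplicity of $\Phi_D$ in~\eqref{eq:W}. In Section~\ref{sec:principal} we show that all ideals of minors of $T$ are principal. In Section~\ref{sec:kernel} we construct kernel vectors of $T$ at roots of unity, and in Section~\ref{sec:glue} we glue them to a basis of the kernel of $T$ modulo $\Psi_\mu$. Section~\ref{sec:end} completes the proof by means of the next lemma, which is proved in Section~5. We write $M[\Psi]$ for the submodule of $M$ annihilated by $\Psi$.

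\begin{lem}\label{lem:global}
Let $G$ be a product of cyclotomic polynomials and $M$ a finitely generated $R$-module. Suppose that $M_\m\cong\bigoplus_jR_\m/(G^{(j)})$ for each maximal ideal $\m$, and that $M[\Psi_\mu]$ is stably free over $R/(\Psi_\mu)$ for each $\mu$. Then $M\cong\bigoplus_jR/(G^{(j)})$.
\end{lem}

\subsection{The multiplicity of $\Phi_D$ in $\chi_Z$}\label{sec:cost}
Fix $D\geq1$ and put $\bar D=D/\gcd(D,\theta)$. Two points $l,l'\in L$ are in the same \emph{class} if $l\equiv\pm l'\pmod{\bar D}$. The real numbers in $(\bar D/2)\Z$ are called \emph{mirrors}. If a point $l$ is added to a set $Z$, then the multiplicity of $\Phi_D$ in $W(Z)$ increases by
\begin{align}\label{eq:cost}
[D\mid 2l]+\#\{y\in Z:\ y\equiv l\bmod\bar D\}+\#\{y\in Z:\ y\equiv-l\bmod\bar D\},
\end{align}
where the bracket is $1$ if the condition holds and $0$ otherwise. We call~\eqref{eq:cost} the \emph{cost} of $l$ relative to $Z$. It depends only on the class of $l$. Its minimum is denoted by $c_D(Z)$, and the points attaining the minimum are called \emph{cheapest}.

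We picture each class as a column of \emph{slots}. In a class of mirrors the slots have costs $\eta,\eta+2,\eta+4,\dots$, where $\eta=[D\mid2l]$. In any other class they have costs $0,1,2,\dots$. A set with $r$ points in a class occupies the first $r$ slots of that class. The multiplicity of $\Phi_D$ in $W(Z)$ is then the total cost of the occupied slots.

A set is \emph{$D$-optimal} if its total cost is minimal for its size. Equivalently, no occupied slot costs more than a vacant one. Since every $\chi_Z$ lies in $R$, the set $Z_*$ is $D$-optimal. So the multiplicity of $\Phi_D$ in $\chi_Z$ is the amount by which the total cost of $Z$ exceeds the minimum. Among the supersets of given size of a given set, the total cost is minimized by adding cheapest points one at a time.

For $s\leq t$ in $L+\frac12$, the \emph{interval} $(s,t)$ is the set of the $t-s$ points of $L$ between $s$ and $t$. We say that it contains the mirror $f$ if $s<f<t$, whether or not $f\in L$. We need two special kinds of intervals.
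\begin{itemize}
\item A \emph{period} is an interval of $\bar D$ points. It occupies exactly the slots of costs $0$ and~$1$. Adding a period to a set raises the cost of every point by $2$ and preserves optimality.
\item The \emph{half-period} between consecutive mirrors $f<f'$ consists of the $l\in L$ with $f\leq l\leq f'$ and $D\nmid2l$. It occupies exactly the slots of cost $0$.
\end{itemize}

An interval $I=(s,t)$ with $t-s=a\bar D+r$, $0\leq r<\bar D$, consists of $a$ periods and the \emph{remainder} $I_0=(s,s+r)$. The remainder occupies only slots of cost at most $1$. There are three cases.
\begin{enumerate}
\item[(A)] $I_0$ contains a half-period. Then it occupies all slots of cost $0$, so $I$ is optimal and $c_D(I)=2a+1$. If half-periods are nonempty, this case occurs exactly when $I$ contains $2a+1$ consecutive half-periods.
\item[(B)] $I_0$ contains no half-period and no mirror. Then it is a proper part of a half-period, so $I$ is optimal and $c_D(I)=2a$.
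\item[(C)] $I_0$ contains no half-period, but it contains a mirror $f$, which is then unique. The longer of the two sides of $f$ in $I_0$ stops before the end of its half-period. The points on the shorter side are reflections of points on the longer side. Again $c_D(I)=2a$.
\end{enumerate}
Inspecting the three cases, we see that
\begin{align}\label{eq:adjacent}
\text{one of the two points adjacent to $I$ is cheapest relative to $I$.}
\end{align}

Now let $D'\mid D$. Then $\bar D'\mid\bar D$, so classes for $D'$ are unions of classes for $D$, and mirrors for $D$ are mirrors for $D'$. Call the pair $(D',D)$ \emph{exceptional} if $\theta=2$, $D'$ is odd and $D\equiv2\pmod4$. For all other pairs,
\begin{align}\label{eq:compat}
D'\mid2f\iff D\mid2f\qquad\text{for every mirror $f\in L$ of $D$.}
\end{align}
Indeed, if $D'\mid2f$ and $D\nmid2f$, then $D\neq\bar D$. Thus $\theta=2$ and $\eps=\frac12$, so $2f$ is odd. Hence $D'$ and $\bar D$ are odd and $D=2\bar D$.

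By~\eqref{eq:compat}, if the pair is not exceptional and the half-periods for $D'$ are nonempty, then
\begin{align}\label{eq:ends}
\begin{split}
&\text{the first (last) point of a half-period for $D$}\\
&\text{is the first (last) point of a half-period for $D'$.}
\end{split}
\end{align}
If the pair is exceptional and $D/D'$ is a prime power, then $D=2D'$ and $\bar D=\bar D'$.

\subsection{The ideals of minors of $T$ are principal}\label{sec:principal}
We need to choose points greedily for several values of $D$ at once. This is in the spirit of Bhargava's $P$-orderings~\cite{Bha}.

\begin{lem}\label{lem:greedy}
Let $I\subset L_+$ be an interval and $\m$ a maximal ideal of $R$. There are distinct points $l_1,l_2,\dots$ of $L_+\setminus I$ such that each $l_j$ is cheapest relative to $I\cup\{l_1,\dots,l_{j-1}\}$, simultaneously for all $D$ with $\Phi_D\in\m$.
\end{lem}

The proof rests on the following property of intervals.

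\begin{lem}\label{lem:fill}
Let $I$ be an interval, let $c\geq c_D(I)$, and let $D/D'$ be a prime power. Suppose that the slots for $D$ occupied by a set $Z$ are those occupied by $I$ together with all slots of cost at most $c$. Then $Z$ is $D'$-optimal.
\end{lem}

\begin{proof}
We may replace $Z$ by any set occupying the same slots for $D$. We may also discard periods, since a period for $D$ is a union of periods for $D'$. So assume that $I=I_0$. If $c\geq1$, then $Z$ may be replaced by a union of periods and at most one half-period. If $c=0$, it may be replaced by a half-period in case (B). In case (C) it may be replaced by the interval obtained by extending the longer side of $I$ to the end of its half-period.

Up to reflection, it therefore suffices to treat an interval $Z$ which lies in a period and ends with a complete half-period. Let $f$ be the mirror at its right end.

Suppose first that $(D',D)$ is not exceptional. Discard periods for $D'$ from the left until fewer than $\bar D'$ points remain. By~\eqref{eq:compat}, the rest either lies in or contains the half-period for $D'$ that ends at $f$. In both cases it is $D'$-optimal.

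If $(D',D)$ is exceptional, then $\bar D=\bar D'$, and each half-period for $D$ contains one for $D'$. So $Z$ contains a half-period for $D'$ and lies in a period for $D'$. Again it is $D'$-optimal.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
By (F4), the relevant values of $D$ are $D_i=D_0p^i$, $i\geq0$. Suppose that $Z=I\cup\{l_1,\dots,l_{j-1}\}$ has been constructed. It arose from $I$ by adding cheapest points. Hence, if we add one point from each cheapest class for $D_i$, the occupied slots are those of $I$ and all slots of cost at most $c_{D_i}(Z)$. By Lemma~\ref{lem:fill}, the resulting set is $D_{i'}$-optimal for every $i'<i$.

Choose $N$ so large that $c_{D_N}(Z)=0$. For $i=N,N-1,\dots,0$ we construct a nonempty set $X_i\subset L_+\setminus Z$ with two properties: its points are cheapest for all $D_{i'}$ with $i'\geq i$, and $Z\cup X_i$ is $D_{i'}$-optimal for all $i'<i$.

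Let $X_N$ contain one point from each cheapest class for $D_N$. This works because a point of cost $0$ for $D_N$ has cost $0$ for all multiples of $D_N$. Now suppose that $X_{i+1}$ is given. If it meets every cheapest class for $D_i$, let $X_i\subseteq X_{i+1}$ contain one point from each of these classes. Otherwise a slot of cost $c_{D_i}(Z)$ is vacant in the $D_i$-optimal set $Z\cup X_{i+1}$. Then every point of $X_{i+1}$ is cheapest for $D_i$, and we take $X_i=X_{i+1}$. In both cases $X_i$ has the two properties. Any point of $X_0$ can serve as $l_j$.
\end{proof}

By Lemma~\ref{lem:minors} and (F1), each nonzero proper ideal of minors of $T$ is generated by the $\chi_Z$ with $Z$ containing a certain interval $I$. Let $\Delta$ be their greatest common divisor. Given $\m$, Lemma~\ref{lem:greedy} provides a set $Z$ that minimizes the multiplicities of all $\Phi_D\in\m$ at once. Then $\chi_Z/\Delta\notin\m$. As $\m$ was arbitrary, the ideal is $(\Delta)$.

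\subsection{Kernel vectors of $T$ at roots of unity}\label{sec:kernel}
For an interval $I\subset L_+$ of $n-1$ points, put $\gamma_I=\prod_D\Phi_D^{c_D(I)}$ and
\begin{align}\label{eq:g}
g_I(P_l)=\frac{x_n^{\eps-l}}{\gamma_I}\,(1-q^{2l})\prod_{y\in I}(1-q^{\theta(l-y)})(1-q^{\theta(l+y)}),\qquad l\in L_+.
\end{align}
By~\eqref{eq:vdm}, this is proportional to the determinant of $P_l$ and the $P_y$, $y\in I$. So it defines a linear functional on $V$. It vanishes for $l\in I$. For $l\notin I$, the multiplicity of $\Phi_D$ in $g_I(P_l)$ is the cost of $l$ minus $c_D(I)$. Thus $g_I\in V^*$, and by Lemma~\ref{lem:greedy},
\begin{align}\label{eq:unimod}
g_I\not\equiv0\pmod\m\qquad\text{for every maximal ideal $\m$.}
\end{align}

Write $Y=(s,t)$, and let $D$ be such that $\mu=\mu_D\geq1$. Then $Y$ is not $D$-optimal, so it is in case (C). With $a$ and $f$ as in that case, put
$$\alpha=f-s,\qquad\beta=t-f-a\bar D.$$
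Both numbers lie strictly between $0$ and $\bar D/2$. We define four counts of points of $L$:
\begin{itemize}
\item $\sigma_s$ counts the points after $s$ that precede the half-period starting at $f$;
\item $\nu_s$ counts the points before $s$ in the half-period ending at $f$;
\item $\sigma_t$ counts the points before $t$ that follow the half-period ending at $f+a\bar D$;
\item $\nu_t$ counts the points after $t$ in the half-period starting at $f+a\bar D$.
\end{itemize}
Then $\sigma_s-\sigma_t=\nu_t-\nu_s=\alpha-\beta$. Put
$$\mu^R_D=\min(\sigma_s,\nu_t-h),\qquad\mu^L_D=\min(\sigma_t,\nu_s-h).$$

The set $Y$ occupies all slots of cost less than $2a$ and none of cost greater than $2a+1$. If $\alpha\leq\beta$, it occupies $\sigma_s$ slots of cost $2a+1$ and leaves $\nu_t$ slots of cost $2a$ vacant. After adding $h$ cheapest points, its total cost therefore exceeds the minimum by $\mu^R_D$. The case $\alpha\geq\beta$ is symmetric. Hence
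\begin{align}\label{eq:mu}
\mu=\min(\mu^R_D,\mu^L_D),\qquad\mu^R_D-\mu^L_D=\alpha-\beta.
\end{align}

Now set $\kappa=\mu+h-1$ and
$$Y^+=(s-\kappa,t+\kappa),\qquad Y^R=(s+\mu,t+\kappa),\qquad Y^L=(s-\kappa,t-\mu).$$
These intervals depend on $D$ only through $\mu$. The last two have $n-1$ points each. We write $g_R,\gamma_R$ and $g_L,\gamma_L$ for the corresponding objects in~\eqref{eq:g}.

\begin{lem}\label{lem:kernel}
\textit{(i)} We have $Y^+\subset L_+$. No half-period for $D$ has its first point in $Y^+\setminus Y^R$ or its last point in $Y^+\setminus Y^L$.

\textit{(ii)} If $\alpha\leq\beta$, then $\Phi_D$ divides $g_R(P_l)$ whenever $l$ is in the class of a point of $Y^+\setminus Y^R$. In particular, $\Phi_D$ divides $g_R(P_l)$ for all $l\in Y^+$. If $\alpha\geq\beta$, the same holds for $g_L$ and $Y^L$.
\end{lem}

\begin{proof}
(i) By~\eqref{eq:mu}, $\nu_s\geq\kappa+1$ and $\sigma_s\geq\mu$. The first inequality says that the half-period ending at $f$ begins to the left of $Y^+$. Since $f\geq\bar D/2$, this also shows that $Y^+\subset L_+$. The second says that the next half-period begins to the right of $s+\mu$. The assertion about last points is symmetric.

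(ii) Since $\sigma_s\geq\mu$, the interval $Y^R$ contains all points $l$ with $f<l\leq f+a\bar D$. Remove these $a$ periods and translate the part to their right by $-a\bar D$. What remains is
$$I=(f-\alpha+\mu,\ f+\beta+\kappa).$$
Since $\nu_t\geq\kappa+1$, the point following $I$ has cost $0$ relative to $I$. Thus $c_D(Y^R)=2a$.

A point $y\in Y^+\setminus Y^R$ satisfies $f-\alpha-\kappa<y\leq f$, and $y=f$ is possible only if $D\mid2f$. If $y<f$, then $2f-y\in I$, because $\alpha\leq\beta$. In either case $y$ has cost at least $2a+1$ relative to $Y^R$. This proves the claim for $g_R$. The claim for $g_L$ follows by reflection.
\end{proof}

\subsection{The kernel of $T$ modulo $\Psi_\mu$ is free of rank $\mu+h$}\label{sec:glue}
Fix $\mu\geq1$ such that $\D=\{D:\mu_D=\mu\}$ is nonempty. Split $\D$ into $\D_R$, $\D_0$ and $\D_L$, according to whether $\alpha<\beta$, $\alpha=\beta$ or $\alpha>\beta$. Let $\Psi^R,\Psi^0,\Psi^L$ be the corresponding factors of $\Psi_\mu$. Put $C=\theta(s+t)$. Since $s+t=2f+a\bar D+\beta-\alpha$, we have
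$$\D_0=\{D\in\D:\ D\mid C\}.$$
We let $\zeta_D$ denote a primitive $D$-th root of unity. The proof has four steps.

\medskip
(a) \emph{The polynomials $\Psi^R$ and $\Psi^L$ generate the unit ideal.} Suppose not. By (F4) and symmetry, we may assume that $D\in\D_R$, $D'\in\D_L$, and $D/D'$ is a prime power. The pair $(D',D)$ is not exceptional, since otherwise $\bar D=\bar D'$ and both would have the same $\alpha$ and $\beta$.

The number $\sigma_s$ counts the points after $s$ that precede the next first point of a half-period. The number $\nu_t$ counts the points after $t$ up to and including the next last point of a half-period. By~\eqref{eq:ends}, neither count increases when $D$ is replaced by $D'$. Hence $\mu^R_{D'}\leq\mu^R_D=\mu$. But~\eqref{eq:mu} gives $\mu^R_{D'}>\mu^L_{D'}=\mu$, a contradiction.

\medskip
(b) \emph{Let $\rho=\gamma_L/\gamma_R=\prod_E\Phi_E^{n_E}$. Then $n_E=0$ if $E\mid C$, and $g_R=\rho\,g_L$ at $q=\zeta_D$ for every $D\in\D_0$.} The reflection $y\mapsto s+t-y$ exchanges $Y^R$ and $Y^L$. If $E\mid C$, it preserves every class for $E$, and so $n_E=0$.

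Let $\Pi_R(l)$ be the product of $(1-q^{\theta(l-y)})(1-q^{\theta(l+y)})$ over $y\in Y^+\setminus Y^R$, and define $\Pi_L(l)$ in the same way. By~\eqref{eq:g},
$$g_R(P_l)\,\Pi_R(l)=\rho\,g_L(P_l)\,\Pi_L(l).$$
The same reflection shows that $\Pi_R(l)=\Pi_L(l)$ at $q=\zeta_D$. If this common value is nonzero, we cancel it. If it is zero, then $g_R(P_l)$ and $g_L(P_l)$ both vanish at $\zeta_D$, by Lemma~\ref{lem:kernel}(ii).

\medskip
(c) \emph{There is a functional $g\in V^*/\Psi_\mu V^*$ which vanishes at $P_l$ for all $l\in Y^+$ and is nonzero modulo each maximal ideal containing $\Psi_\mu$.} Let $E$ be a multiple of some $D\in\D_0$, with $(D,E)$ not exceptional. By Lemma~\ref{lem:kernel}(i) and~\eqref{eq:ends}, the intervals $Y^R$ and $Y^L$ contain the same half-periods for $E$. They also have the same size. By (A)--(C), we conclude that $n_E=0$. So $\rho$ satisfies the hypotheses of the following lemma, which is proved in Section~5.

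\begin{lem}\label{lem:unit}
Let $\D$ be a finite set of positive integers, $C$ a positive multiple of $\theta$, and $\D_0=\{D\in\D:D\mid C\}$. Let $\rho=\prod_E\Phi_E^{n_E}$ be a finite product with $n_E\in\Z$, and suppose that:
\begin{enumerate}
\item[(1)] $n_E=0$ if $E\mid C$;
\item[(2)] $n_E=0$ if $E$ is a multiple of some $D\in\D_0$ and $(D,E)$ is not exceptional.
\end{enumerate}
Then $R/(\prod_{D\in\D}\Phi_D)$ has a unit $\rho'$ with $\rho'(\zeta_D)=\rho(\zeta_D)$ for all $D\in\D_0$.
\end{lem}

By (b), $g_R\equiv\rho'g_L\pmod{\Psi^0}$. By (a), the ideal $(\Psi^0\Psi^R,\Psi^0\Psi^L)$ equals $(\Psi^0)$. The Chinese remainder theorem therefore gives a functional $g$ with
$$g\equiv g_R\pmod{\Psi^0\Psi^R},\qquad g\equiv\rho'g_L\pmod{\Psi^0\Psi^L}.$$
It has the required properties by Lemma~\ref{lem:kernel}(ii) and~\eqref{eq:unimod}.

\medskip
(d) \emph{The functionals $g,ug,\dots,u^\kappa g$ form a basis of the kernel of $T$ modulo $\Psi_\mu$.} Here $(ug)(v)=g(uv)$. They lie in the kernel by~\eqref{eq:rec} and (c).

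Let $\m$ be a maximal ideal containing $\Psi_\mu$. Suppose that $p(u)g=0$ over $R/\m$, where $p\neq0$ has degree $r\leq\kappa$. By~\eqref{eq:rec}, the sequence $(g(P_l))_{l\in L}$ then satisfies a linear recurrence of order $2r$ whose extreme coefficients are nonzero. The sequence vanishes on $Y^+$, which has at least $2r$ points. So it vanishes identically, contrary to~(c).

Our $\mu+h$ functionals are thus independent modulo each such $\m$. Hence they span a free direct summand $N$ of $V^*/\Psi_\mu V^*$. On the other hand, if the kernel of $T$ at $q=\zeta_D$ has dimension $h+r$, then $\Phi_D^r$ divides all maximal minors of $T$. This is the principle behind the exhaustion of factors, and it gives $r\leq\mu$. The quotient of the kernel by $N$ therefore has rank zero at every $\zeta_D$, $D\in\D$. Being a submodule of a projective module over the reduced ring $R/(\Psi_\mu)$, it is zero.

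\subsection{Completion of the proof}\label{sec:end}
Over a local domain, a matrix whose ideals of minors are principal has a Smith normal form. Indeed, one entry divides all the others; we pivot on it and continue with the smaller matrix. So, by Section~\ref{sec:principal}, $T$ has a Smith normal form over each $R_\m$. Its entries are the quotients of the generators of consecutive ideals of minors. They do not depend on $\m$, and their product is $G$. By Section~\ref{sec:glue}, exactly $\mu_D$ of them are divisible by $\Phi_D$. Hence they are the polynomials $G^{(j)}$.

If $h=0$, then $T$ is injective. If $h=1$, then $\ker T=Rg_Y$, and this is a direct summand of $V^*$ by~\eqref{eq:unimod}. Let $M=\coker T$. The map $v\mapsto Tv/\Psi_\mu$ identifies $M[\Psi_\mu]$ with the kernel of $T$ modulo $\Psi_\mu$, divided by the image of $\ker T$. This is the quotient of a free module by a free direct summand, so it is stably free. Lemma~\ref{lem:global} now gives $M\cong\bigoplus_jR/(G^{(j)})$.

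By (F3), in a suitable basis $T$ consists of an injective square matrix and $h$ zero columns. Applying (F2) and transposing, we obtain Theorem~\ref{thm:H}.

For Theorem~\ref{thm:yes}, take $\eps=\frac12$ and $m=2k+h$. By Lemmas~\ref{lem:KS} and~\ref{lem:QH}(i), it only remains to identify $G$. If $h=0$, then~\eqref{eq:W} shows that $\chi_Y$ is $S_m$ up to a unit. If $h=1$, then adding to $Y$ one or the other of its adjacent points gives $S_{m-1}$ or $S_{m+1}$. By~\eqref{eq:adjacent}, $G=\gcd(S_{m-1},S_{m+1})$.\qed

\section{Proofs of Theorems~\ref{thm:no} and~\ref{thm:odd}}

\subsection{The entries of $\widehat Q_m$ generate a nonprincipal ideal}
Let $m\geq2$ and $n\geq7m+52$. By Lemma~\ref{lem:KS} and (F1), Theorem~\ref{thm:no} follows from the statement in the heading.

Take $\eps=\frac12$ and write $F=\sum_{j=0}^nF_jP_{j+1/2}$. By Lemma~\ref{lem:QH}(i), the ideal in question is
$$\mathfrak a=(F_0,F_1,\dots,F_{m-2},S_1).$$
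By Cramer's rule, $F_j=\pm\chi_Z$ for $Z=\{\frac12,\frac32,\dots,n+\frac12\}\setminus\{j+\frac12\}$. The polynomial $F_0$ is squarefree, by Theorem~\ref{thm:H} applied to the $1\times1$ matrix $(F_0)$.

If $\theta=1$, then
$$(x^{1/2}-x^{-1/2})\,F(x+x^{-1})=x^{-n-1/2}\prod_{i=-n}^n(x-q^i).$$
By the $q$-binomial theorem, $F_j$ is then a unit times the Gaussian coefficient $\genfrac[]{0pt}{}{2n+1}{n-j}$. This is divisible by $\Phi_D$ if and only if the least nonnegative residues of $n-j$ and $n+1+j$ modulo $D$ add up to at least $D$. For odd $D$ the costs~\eqref{eq:cost} do not depend on $\theta$, so the same criterion holds for $\theta=2$.

The real interval from $(n+m)/4$ to $(2n+1)/7$ has length $(n+4-7m)/28\geq2$. Choose an odd integer $D$ in it, and put $r=n-3D$. Then
$$r+m\leq D\leq2r+1,$$
and in particular $r\geq m-1$. For $0\leq j\leq m-2$, the two residues are $r-j$ and $r+1+j$, and their sum is at least $D$. Hence $\Phi_D$ divides $F_0,\dots,F_{m-2}$.

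Since $D$ is odd, $\Phi_D$ does not divide $S_1=\prod_i(1+x_i)$. Since $n\geq3D$, both $1+q^D$ and $1+q^{3D}$ occur in this product, so $\Phi_{2D}^2$ divides $S_1$.

Let $\Delta$ be the greatest common divisor of the generators of $\mathfrak a$. It is squarefree and not divisible by $\Phi_D$. Therefore $\Phi_D$ divides $F_j/\Delta$ for $j\leq m-2$, and $\Phi_{2D}$ divides $S_1/\Delta$. It follows that
$$\Delta^{-1}\mathfrak a\subseteq(\Phi_D,\Phi_{2D})\subseteq(2,\Phi_D)\neq R.$$
A principal ideal would be generated by $\Delta$. So $\mathfrak a$ is not principal.\qed

\medskip
For $\theta=1$, $m=3$ and $n=12$, the same conclusion holds with $D=5$. Here $\Phi_5$ divides $\genfrac[]{0pt}{}{25}{12}$ and $\genfrac[]{0pt}{}{25}{11}$ but not $S_1$, whereas $\Phi_{10}$ divides $S_1$ but not $\genfrac[]{0pt}{}{25}{12}$. This is the small counterexample mentioned in the introduction.

\subsection{The ideals of minors of $B$}
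We now prove Theorem~\ref{thm:odd}. Let $B$ be the matrix of Lemma~\ref{lem:QH}(ii). By Lemma~\ref{lem:KS}, $J(B)$ is stably equivalent to $A_m$. Up to units we therefore have $\det B=S_m$ and $\det H^1(k,k)=S_m/S_1$.

Write $\mathfrak a_r(\,\cdot\,)$ for the ideal generated by the minors of size $r$. A minor of $B$ either avoids the last column or can be expanded along it. Hence
$$
\mathfrak a_{k+1-j}(B)=\mathfrak a_{k+1-j}\big(H^{1/2}(k+1,k)\big)+S_1\,\mathfrak a_{k-j}\big(H^1(k,k)\big).
$$
By Theorem~\ref{thm:H} and Section~\ref{sec:end}, the two ideals of minors on the right are generated by $G^{(>j-1)}$ and $(S_m/S_1)^{(>j)}$, respectively. This is~\eqref{eq:ideal}.\qed

\section{Proofs of Lemmas~\ref{lem:global} and~\ref{lem:unit}}

\subsection{Proof of Lemma~\ref{lem:global}}
We adapt the usual proof of Serre's splitting theorem~\cite{Ser}, using induction on the number of $j$ with $G^{(j)}\neq1$. If there is none, then $M=0$. Otherwise put $O=R/(G^{(1)})$, so that $M$ is an $O$-module.

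For a maximal ideal $\m$ of $O$, let $M(\m)$ be the quotient of $M$ by the elements that every homomorphism $M\to O$ sends into $\m$. A homomorphism $R_\m/(G^{(j)})\to O_\m$ takes values in $(G^{(1)}/G^{(j)})$. Hence $M(\m)$ is a vector space over $O/\m$ with one coordinate for each free summand in the given decomposition of $M_\m$. Its dimension is $1$ if $\Psi_1\in\m$. It is at least $2$ on the set $U$ of all other maximal ideals.

For $x,y\in M$, the set of $\m$ at which $x$ vanishes in $M(\m)$ is closed, as is the set at which $x$ and $y$ are dependent. These sets are defined by the values of homomorphisms $M\to O$ and by their $2\times2$ determinants. The set $U$ lies on the components $\operatorname{Spec}R/(\Phi_D)$ with $\Phi_D\mid G^{(2)}$. Each of these is irreducible of dimension one and has infinitely many points in $U$. A closed set that misses a point on each of them has finite intersection with~$U$.

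A local check shows that $M[\Psi_1]=G^{(2)}M$. This module is stably free of rank one, hence free. Choose $x\in M$ such that $G^{(2)}x$ generates it. Then $x$ is nonzero in $M(\m)$ for all $\m\notin U$. We now modify $x$ three times by the Chinese remainder theorem.
\begin{enumerate}
\item Add to $x$ an element of $\Psi_1M$, so that $x$ is nonzero at some point of $U$ on each component. Then $x$ vanishes only on a finite set $U_1\subset U$.
\item Choose $y\in M$ which is nonzero on $U_1$, and independent of $x$ at some point of $U\setminus U_1$ on each component. Within $U$, the elements $x$ and $y$ are then dependent only on a finite set $U_2$.
\item Choose $r\in\Psi_1O$ equal to $1$ on $U_1$ and to $0$ on $U_2\setminus U_1$, and put $x'=x+ry$.
\end{enumerate}
The element $x'$ is nonzero in every $M(\m)$. So some homomorphism $M\to O$ sends it to $1$, and $M=Ox'\oplus M'$ with $Ox'\cong O$.

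Locally, $x'$ has a unit coordinate in a free summand. Thus $M'_\m\cong\bigoplus_{j\geq2}R_\m/(G^{(j)})$. Moreover, $M[\Psi_\mu]\cong R/(\Psi_\mu)\oplus M'[\Psi_\mu]$, so $M'[\Psi_\mu]$ is stably free. The induction hypothesis applies to $M'$ and $G^{(>1)}$.\qed

\subsection{Proof of Lemma~\ref{lem:unit}}
We first write $\rho$, up to sign, as a product of integer powers of binomials, none of which vanishes at any $\zeta_D$ with $D\in\D_0$.

Take the largest $E$ with $n_E\neq0$. If $\theta=2$ and $E\equiv2\pmod4$, use the binomial $1+q^{E/2}$. Otherwise use $1-q^E$. By (2), this binomial does not vanish at $\zeta_D$ for $D\in\D_0$, and it satisfies (2) itself. Dividing by its $n_E$-th power removes $\Phi_E$, changes only exponents with smaller index, and preserves (2). Repeating the step gives the desired product. Its factors have the form $1-q^r$ or, if $\theta=2$, the form $1+q^r$ with $r$ odd.

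Let $N$ be a common multiple of $C$ and of all $2D$ with $D\in\D$. In each binomial, replace the exponent $r$ by a positive integer $r'$ with
$$r'\equiv r\pmod C,\qquad\gcd(r',N)=\gcd(r,C).$$
Such an integer exists. With $d=\gcd(r,C)$, take $r'=dr''$, where $r''\equiv r/d\pmod{C/d}$ and $r''$ is prime to $N$. If $\theta=2$, then $C$ is even, so odd exponents remain odd. Let $\rho'$ be the new product. For $D\in\D_0$, each binomial keeps its nonzero value at $\zeta_D$. Hence $\rho'(\zeta_D)=\rho(\zeta_D)$.

By the choice of $r'$, the following holds for every $E\mid N$:
\begin{align}\label{eq:new}
\Phi_E\text{ divides a new binomial}\iff E\mid C\text{ and $\Phi_E$ divides the old one.}
\end{align}
By (1), no $\Phi_E$ with $E\mid N$ occurs in the reduced form of $\rho'$. It also follows from~\eqref{eq:new} that no new binomial is divisible by a $\Phi_D$ with $D\in\D$.

Now let $E=Dp^i$, with $D\in\D$, $p$ prime and $i\geq1$. If $\Phi_E$ divides $1-q^{r'}$, then so does $\Phi_D$, which we have just excluded. If $\Phi_E$ divides $1+q^{r'}$ with $r'$ odd, then either $\Phi_D$ does too, or $E=2D$. In the latter case $E\mid N$. So $\Phi_E$ does not occur in $\rho'$.

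We have shown that if $\Phi_E$ occurs in $\rho'$ and $D\in\D$, then $E\neq D$ and neither $E/D$ nor $D/E$ is a prime power. By (F4), each such $\Phi_E$ is a unit modulo $\prod_{D\in\D}\Phi_D$, and therefore so is $\rho'$.\qed

\section{Proof of Corollary~\ref{cor:Z}}

Stable equivalence over $R$ specializes at $q=1$ to stable equivalence over $\Z$, and ideals of minors specialize to ideals of minors. For even $m$, part (i) thus follows from Theorem~\ref{thm:yes}. For $m=2k+1$, Theorem~\ref{thm:odd} shows that $\delta_j$ is the greatest common divisor of the minors of size $k+1-j$ of $B|_{q=1}$. The invariant factors of this matrix, and of its transpose, are therefore the quotients $\delta_{j-1}/\delta_j$.

For (ii), note that $F=(u-2)^n$ at $q=1$. Also, $\Lambda_1(p)$ is the constant term of $(1-x^2)\,p(x+x^{-1})$, as one checks on the basis $(P_l)$. Hence
$$\Lambda_1\big((2-u)^r\big)=\binom{2r}{r}-\binom{2r}{r+2}=C_{r+1}.$$
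In the basis $(2-u)^i$, $0\leq i<k$, the matrix $H^1(k,k)|_{q=1}$ therefore becomes $(-1)^n(C_{n+1+i+j})$. Over $R$ the determinant of $H^1(k,k)$ is $S_{2k+1}/S_1$ up to a unit, and the claim follows from Theorem~\ref{thm:H}.\qed

\begin{thebibliography}{99}

\bibitem{And} G.~E.~Andrews. Plane partitions I: The MacMahon conjecture. In: Studies in Foundations and Combinatorics, Adv. in Math. Suppl. Stud. 1, 1978, pp.~131--150.

\bibitem{Bha} M.~Bhargava. $P$-orderings and polynomial functions on arbitrary subsets of Dedekind rings. J. Reine Angew. Math. 490 (1997), 101--127.

\bibitem{CGJL} C.~Chen, A.~Guo, X.~Jin and G.~Liu. Trivariate monomial complete intersections and plane partitions. J. Commut. Algebra 3 (2011), 459--489; arXiv:1008.1426.

\bibitem{GJL} A.~Giuliani, I.~Jauslin and E.~H.~Lieb. A Pfaffian formula for monomer--dimer partition functions. J. Stat. Phys. 163 (2016), 211--238.

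\bibitem{Gor1} B.~Gordon. Notes on plane partitions V. J. Combin. Theory Ser. B 11 (1971), 157--168.

\bibitem{Gor2} B.~Gordon. A proof of the Bender--Knuth conjecture. Pacific J. Math. 108 (1983), 99--113.

\bibitem{GP} L.~Gruson and C.~Peskine. Courbes de l'espace projectif: vari\'et\'es de s\'ecantes. In: Enumerative Geometry and Classical Algebraic Geometry, Progr. Math. 24, Birkh\"auser, 1982, pp.~1--31.

\bibitem{KK} A.~Kasraoui and C.~Krattenthaler. Enumeration of symmetric centered rhombus tilings of a hexagon. arXiv preprint, June 2013.

\bibitem{Kra} C.~Krattenthaler. Advanced determinant calculus. S\'em. Lothar. Combin. 42 (1999), Article B42q.

\bibitem{Kup} G.~Kuperberg. Kasteleyn cokernels. Electron. J. Combin. 9 (2002), \#R29; arXiv:math/0108150.

\bibitem{Mac} I.~G.~Macdonald. {\em Symmetric Functions and Hall Polynomials}, second edition, Oxford University Press, 1995.

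\bibitem{MS} A.~R.~Miller and D.~Stanton. Orthogonal polynomials and Smith normal form. Monatsh. Math. 187 (2018), 125--145.

\bibitem{Pro} J.~Propp. Enumeration of matchings: problems and progress. MSRI Publ. 38, Cambridge University Press, 1999, pp.~255--291; arXiv:math/9904150.

\bibitem{Ser} J.-P.~Serre. Modules projectifs et espaces fibr\'es \`a fibre vectorielle. S\'eminaire Dubreil--Pisot 1957/58, Expos\'e 23.

\bibitem{Sta} R.~P.~Stanley. The Smith normal form of a specialized Jacobi--Trudi matrix. European J. Combin. 62 (2017), 178--182.

\bibitem{Ste} J.~R.~Stembridge. Nonintersecting paths, Pfaffians, and plane partitions. Adv. Math. 83 (1990), 96--131.

\bibitem{Swa} R.~G.~Swan. Projective modules over Laurent polynomial rings. Trans. Amer. Math. Soc. 237 (1978), 111--120.

\end{thebibliography}
\end{document}
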